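\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\ind{\mathbf{1}}
\def\Ex{\mathbb E}
\def\Pr{\mathbb P}
\def\er{\mathbb R}
\def\Var{\mathrm{Var}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Fluctuations of order statistics and empirical distributions for log-concave vectors
\thanks{2020 Mathematics Subject Classification: 60E15 (52A23, 62G30).}
\thanks{Key words and phrases: log-concave vectors, order statistics, empirical distribution
function, optimal transport.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Lata{\l}a's tail bound for order statistics of isotropic log-concave vectors to a
two-sided concentration inequality, valid for deviations of every size. The $k$-th order statistic
has variance $O(1/k)$ up to an explicit factor, which is shown to be necessary. We also obtain a
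Dvoretzky--Kiefer--Wolfowitz inequality with the optimal rate $n^{-1/2}$ for the coordinates of
such vectors.
\end{abstract}

\section{Introduction and notation}

Let $X=(X_1,\ldots,X_n)$ be a random vector whose law $\mu$ has a density $e^{-V}$. We say that $X$
is log-concave if $V\colon\er^n\to(-\infty,\infty]$ is convex, and isotropic if it is centered with
identity covariance matrix. Its order statistics $X_1^*\geq\ldots\geq X_n^*$ are the numbers $|X_i|$
listed from the largest to the smallest.

Starting from the large deviation inequality of Paouris \cite{Pa}, Lata{\l}a \cite{La} proved that
isotropic log-concave vectors satisfy
\begin{equation}
\label{latala}
\Pr(X_k^*\geq t)\leq\exp\Big(-\frac1C\sqrt k\,t\Big)\quad\mbox{for }t\geq C\log\Big(\frac{en}{k}\Big).
\end{equation}
For the same range of $t$, a version which takes the weak moments of $X$ into account was found in
\cite{ALLPT}. Expectations of order statistics were estimated, up to constant factors, in \cite{LS}.

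Two conjectures closely related to \eqref{latala} were settled in 2026. H.~Zhang \cite{Zh} proved the
comparison of weak and strong moments for all norms. Bizeul, Klartag and Lehec \cite{BKL}, building
on a criterion of Song and Zhang, proved the Kannan--Lov\'asz--Simonovits (KLS) conjecture; see also
\cite{BK}. We use the latter result in its Cheeger form (see \cite{Mi} for the equivalence): there is
a universal constant $\psi\geq1$ such that
\begin{equation}
\label{kls}
\int\Big|g-\int g\,d\mu\Big|\,d\mu\leq\psi\int|\nabla g|\,d\mu
\end{equation}
for all isotropic log-concave $\mu$ and all locally Lipschitz $g\in L^1(\mu)$.

Inequality \eqref{kls} implies \eqref{latala}, by \cite[Proposition 2]{La}. It does not directly give
the size of the fluctuations of $X_k^*$. Order statistics are determined by sums of indicators, and
these have to be smoothed before a concentration inequality applies. Smoothing leads to the bound
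$k^{-1/3}$ for the fluctuations, while for independent exponential coordinates they are at most of
order $k^{-1/2}$. The same loss appears in the work of Bobkov and G\"otze \cite{BG}. Under Poincar\'e
or logarithmic Sobolev inequalities they obtained the rate $n^{-1/3}$, up to logarithms, for the
empirical distribution function of the coordinates.

Our main result, Theorem \ref{main}, is a bound for both tails of $X_k^*$ around an explicit point
$t_k$. It contains \eqref{latala}. It also yields
\begin{equation}
\label{clean}
\Pr(|X_k^*-t_k|\geq s)\leq2\exp\Big(-\frac1C\sqrt k\,s\Big)\quad\mbox{for all }s>0
\end{equation}
in each of three cases: $k$ is proportional to $n$; $t_k$ is of the order $\log(en/k)$ of the
threshold in \eqref{latala}; the variables $|X_i|$ have a common distribution. For instance, the
median of the numbers $|X_1|,\ldots,|X_n|$ always has variance at most $C/n$. In full generality
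\eqref{clean} is false. Theorem \ref{main} therefore involves a correction factor, and we show that
the resulting variance bound is attained. The same method gives
\[
\Ex\sup_{t\in\er}\Big|\frac1n\sum_{i=1}^n\big(\ind_{\{X_i\geq t\}}-\Pr(X_i\geq t)\big)\Big|
\leq\frac{C}{\sqrt n}
\]
for every isotropic log-concave vector. This is the rate of the Dvoretzky--Kiefer--Wolfowitz theorem
\cite{DKW} for independent samples.

Section 2 treats order statistics and Section 3 empirical distributions. Both rest on estimates for
the coordinates of $X$ conditioned on an arbitrary event, which are proved in Section 4.

The letters $C,c$ stand for positive universal constants that may change from line to line, and
$C_1,c_1,\ldots$ for fixed ones. We write $|x|$ for the Euclidean norm and $|J|$ for the length of an
interval. An isotropic log-concave vector is called \emph{regular} if its density is smooth and
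everywhere positive. Every isotropic log-concave $X$ is the limit in total variation, as $\eps\to0$,
of the regular vectors $X^\eps=(X+\eps G)/\sqrt{1+\eps^2}$, where $G$ is an independent standard
Gaussian vector.

\section{Concentration of order statistics}

We first collect some one-dimensional facts. Let $X$ be isotropic and log-concave. The density $f_i$
of $X_i$ and the functions $t\mapsto\Pr(\pm X_i\geq t)$ are log-concave. Moreover (see
\cite[Section 5]{LV}),
\begin{equation}
\label{dens}
f_i(t)\leq\min\{1,Ce^{-c|t|}\},\qquad\Pr(\pm X_i\geq0)\geq1/e.
\end{equation}
Hence $\Pr(\frac14\leq\pm X_i\leq4)\geq\frac1e-\frac14-\frac1{16}>\frac1{20}$, and by unimodality
\begin{equation}
\label{lowdens}
f_i\geq1/100\quad\mbox{on }[-1/4,1/4].
\end{equation}
Put
\[
N(t)=\#\{i\colon|X_i|\geq t\},\qquad M(t)=\Ex N(t).
\]
By \eqref{lowdens}, the concave functions $\log\Pr(\pm X_i\geq t)$ have slope at most $-1/100$ at
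zero. Therefore
\begin{equation}
\label{decay}
M(t+s)\leq e^{-s/100}M(t)\quad\mbox{for }s,t\geq0.
\end{equation}
So for $1\leq k\leq n$ there is exactly one $t_k\geq0$ with $M(t_k)=k$, and $t_k\leq100\log(n/k)$. We
define
\[
\Lambda_k=1+\frac{\log(n/k)}{1+t_k}.
\]

Let us see what concentration of Lipschitz functions can give. If $\phi$ rises linearly from $0$ to
$1$ on an interval of length $s$ next to $t_k$, then $(\sum_i\phi(|x_i|)^2)^{1/2}$ is
$1/s$-Lipschitz. By \eqref{decay}, a shift of $X_k^*$ of order $s$ changes this function by at least
$c\sqrt k\min\{s,1\}$. The resulting exponent is $\sqrt k\,s\min\{s,1\}$. Accounting for the number of
coordinates on which $\phi$ is not constant can gain at most a further factor $s^{-1/2}$ for $s<1$,
which is the origin of the scale $k^{-1/3}$. This corresponds to the term $1+1/s$ in the theorem
below. The main point of the theorem is the term $\Lambda_k$, which does not depend on $s$.

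\begin{thm}
\label{main}
Let $X$ be an isotropic log-concave vector in $\er^n$ and $1\leq k\leq n$. Then for every $s>0$,
\[
\Pr(|X_k^*-t_k|\geq s)\leq2\exp\bigg(-\frac{\sqrt k\,s}{C\sqrt{\min\{\Lambda_k,1+1/s\}}}\bigg).
\]
If $|X_1|,\ldots,|X_n|$ are identically distributed, then $\Lambda_k$ may be replaced by $1$.
\end{thm}

For $t\geq C\log(en/k)$ we have $t-t_k\geq t/2\geq1$, so the choice $s=t/2$ recovers \eqref{latala}.
Integration in $s$ gives
\begin{equation}
\label{var}
\Var(X_k^*)\leq\Ex(X_k^*-t_k)^2\leq\frac Ck\min\{\Lambda_k,k^{1/3}\}.
\end{equation}

The argument of \cite{La} conditions $X$ on convex sets. We need to condition on arbitrary events. We
say that a vector $Y$, or its law $\nu$, is \emph{$p$-dominated} if $\nu\leq e^p\mu$. An example is
$X$ conditioned on an event of probability at least $e^{-p}$. Our main tool compares the coordinates
of such a vector with those of $X$.

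\begin{thm}
\label{marg}
Let $X$ be regular, $p\geq1$, and let $Y$ be $p$-dominated. There are $a_1,\ldots,a_n\geq0$ with
$\sum_ia_i^2\leq Cp^2$ such that for all $i\leq n$, $t\in\er$, $s>0$ and $R\geq1$,
\[
\Pr(X_i\geq t+s)-\delta_i\leq\Pr(Y_i\geq t)\leq\Pr(X_i\geq t-s)+\delta_i,
\]
where
\[
\delta_i=\min\Big\{\frac{a_i^2}{s^2},\ \Big(1+\frac{R}{1+|t|}\Big)\frac{a_i^2}{s}+2se^{-R}\Big\}.
\]
\end{thm}

The gain lies in the second expression, where $s^{-2}$ has become $s^{-1}$. The proof is given in
Section 4.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is regular. Indeed, $t_k(X^\eps)\to t_k(X)$ by \eqref{decay}, the variable
$X_k^*$ has no atoms, and the law of $|X_i^\eps|$ depends only on the law of $|X_i|$.

Let $A$ be either the event $\{X_k^*\geq t\}$ with $t=t_k+2s$, or the event $\{X_k^*<t\}$ with
$t=t_k-2s$. Assume that $\Pr(A)>0$, which forces $t>0$. Put $p=\max\{1,-\log\Pr(A)\}$ and let $Y$ be
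distributed as $X$ conditioned on $A$. It suffices to show that
\begin{equation}
\label{goal}
p^2\geq\frac{cks^2}{\min\{\Lambda_k,1+1/s\}},
\end{equation}
since $\Pr(A)\leq e^{1-p}$ and $\min\{1,2e^{1-x}\}\leq2e^{-x/3}$ for $x\geq0$.

The sum $\sum_i\Pr(|Y_i|\geq t)$ is at least $k$ in the first case and at most $k$ in the second. Set
$\Delta=k-M(t_k+s)$ in the first case and $\Delta=M(t_k-s)-k$ in the second. Theorem \ref{marg},
applied at $t$ and at $-t$, gives $\Delta\leq2\sum_i\delta_i$. Together with \eqref{decay} this yields
\begin{equation}
\label{D1}
ck\min\{s,1\}\leq\Delta\leq Cp^2/s^2.
\end{equation}
Now let $s\leq1$, so that $1+t\geq(1+t_k)/3$. Take $R=\log(n/k)+C$ with $C$ so large that
$4nse^{-R}\leq\Delta/2$, which is possible by the lower bound in \eqref{D1}. The second expression in
$\delta_i$ then gives
\begin{equation}
\label{D2}
\Delta\leq C\Lambda_kp^2/s\quad\mbox{for }s\leq1.
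\end{equation}
By \eqref{D1} we have $p^2\geq cks^2/(1+1/s)$. We also have $p^2\geq cks^2/\Lambda_k$, by \eqref{D1}
if $s\geq1$ and by \eqref{D2} if $s\leq1$. This proves \eqref{goal}.

Suppose finally that the $|X_i|$ are identically distributed. We may assume that $n\geq100k$, as
otherwise $\Lambda_k\leq6$. Let $0<r\leq t_k$ satisfy $M(r)\leq2k$. Then
$\Pr(\pm X_i\geq r)\leq2k/n$ for every $i$, so \eqref{dens} and the log-concavity of tails give
\[
M(r+s)\leq M(r)\exp\Big(-\frac sr\log\frac{n}{2ek}\Big).
\]
Combining this with \eqref{decay} we get $M(r+s)\leq e^{-c\Lambda_ks}M(r)$. In the first case we take
$r=t_k$. In the second case either $\Delta>k$, or we may take $r=t_k-s$. Either way
$\Delta\geq ck\min\{\Lambda_ks,1\}$. Now $p^2\geq cks^2$ follows from \eqref{D2} if
$\Lambda_ks\leq1$, and from the upper bound in \eqref{D1} otherwise.
\end{proof}

For independent symmetric exponential coordinates, $\Var(X_k^*)=\frac12\sum_{j=k}^nj^{-2}$, which is of
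order $1/k$ when $k\leq n/2$. The additional factor in \eqref{var} is needed as well. The reason is
that large coordinates of a log-concave vector may come in groups of nearly equal values.

\begin{prop}
\label{sharp}
Let $m,k$ be positive integers with $k\geq Cm^{3/2}$. There is an isotropic log-concave vector, in a
dimension $k\leq n\leq k\exp(Cm^{3/2})$, for which
\[
\Lambda_k\leq C\sqrt m\quad\mbox{and}\quad\Var(X_k^*)\geq\frac{c\sqrt m}{k}.
\]
\end{prop}

Thus for $k,\Lambda\geq C$, the supremum of $\Var(X_k^*)$ over isotropic log-concave vectors with
$\Lambda_k\leq\Lambda$ is of order $\min\{\Lambda,k^{1/3}\}/k$. In terms of $n/k$ alone, the quantity
$k\Var(X_k^*)$ is at most $C\log(en/k)$ and can be as large as $c\log^{1/3}(en/k)$. We have not
determined the best power of the logarithm in this last formulation.

\begin{proof}
\emph{One block.} Let $L=C_1m^{3/2}$ with $C_1\geq10$. Let $Z$ have density proportional to
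$e^{-|z|}(1-|z|/L)_+^m$, and let $U$ be independent of $Z$ and uniform on $[-\sqrt3,\sqrt3]^m$. The
vector $(Z,(1-|Z|/L)U)$ is log-concave, because its density is proportional to $e^{-|z|}$ on a convex
set. Let $\theta=m^{-1/2}(1,\ldots,1)\in\er^m$, let $P$ be the orthogonal projection onto
$\theta^\perp$, and put
\[
W=\alpha Z\theta+\beta(1-|Z|/L)PU,\qquad\alpha^{-2}=\Ex Z^2,\quad\beta^{-2}=\Ex(1-|Z|/L)^2.
\]
Then $W$ is symmetric, isotropic and log-concave.

The density $g$ of $|Z|$ satisfies $-(\log g)'(z)=1+m/(L-z)$. This is at least $1$ on $(0,L)$ and at
most $2$ on $(0,L-m]$. Hence $c\leq\alpha,\beta\leq C$, uniformly in $C_1$. Put
$\kappa=\sqrt m/\alpha$. Since $|(PU)_i|\leq2\sqrt3$, we can fix $C_1$ so that
\[
|\kappa W_i-Z|\leq\frac{L-|Z|}{10m}\quad\mbox{for all }i.
\]
Let $z_0=L-5m$, $t_*=z_0/\kappa$ and $\eta=g(z_0)$. Then $cm\leq t_*\leq Cm$ and
$e^{-2L}\leq\eta\leq1$. For $|z-z_0|\leq3$ we have $g(z+1)\leq\Pr(|Z|\geq z)\leq g(z)$, so this
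probability is comparable to $\eta$. It is also at most $e^{-z}\leq1/2$. For $|t-t_*|\leq2/\kappa$ the
last display gives
\begin{equation}
\label{allornone}
\begin{split}
|Z|\geq\kappa t+1\ &\Longrightarrow\ \min_i|W_i|\geq t,\\
|Z|\leq\kappa t-1\ &\Longrightarrow\ \max_i|W_i|<t.
\end{split}
\end{equation}
In particular $\Pr(|W_i|\geq t)$ is comparable to $\eta$ for such $t$. It is a log-concave function of
$t$, so it is $C\kappa\eta$-Lipschitz on $J=[t_*-1/\kappa,t_*+1/\kappa]$.

\emph{The vector.} Take $B=\lfloor k/(C_2m^{3/2}\eta)\rfloor$ independent copies of $W$, where $C_2$
is so large that their total contribution to $M(t_*)$ is at most $k/2$. For $k\geq C_2m^{3/2}$, the
product $B\eta$ is comparable to $km^{-3/2}$. Append the least number of independent symmetric
exponential variables of variance one that makes $M(t_*)\geq k$, and call the resulting vector $X$.
Then $M(t_*)\leq k+1$, $t_k\geq t_*$ and
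\[
n\leq mB+ke^{\sqrt2t_*}+1\leq k\exp(Cm^{3/2}).
\]
Hence $\Lambda_k\leq C\sqrt m$. The Lipschitz constant of $M$ on $J$ is at most
$C(mB\kappa\eta+k)\leq Ck$.

\emph{Fluctuations.} Fix $t\in J$ and let $\zeta=N(t)-M(t)$, $\sigma^2=\Ex\zeta^2$. By
\eqref{allornone}, a block contributes $m$ to $N(t)$ with probability at least $c\eta$, and $0$ with
probability at least $1/2$. So
\[
\sigma^2\geq cBm^2\eta\geq ck\sqrt m\geq cm^2.
\]
As $\zeta$ is a sum of independent centered terms bounded by $m$, we have
$\Ex\zeta^4\leq3\sigma^4+m^2\sigma^2\leq C\sigma^4$. H\"older's inequality gives
$\Ex\zeta_+=\Ex\zeta_-\geq c\sigma$, and then the Paley--Zygmund inequality gives
\[
\Pr\big(\pm(N(t)-M(t))\geq c_1k^{1/2}m^{1/4}\big)\geq c\quad\mbox{for }t\in J.
\]
Let $s=c_2k^{-1/2}m^{1/4}$. If $c_2$ is small and $k\geq Cm^{3/2}$, then $t_*\pm s\in J$ and
$|M(t_*\pm s)-k|\leq1+Cks<c_1k^{1/2}m^{1/4}$. So each of the events $\{X_k^*\geq t_*+s\}$ and
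$\{X_k^*<t_*-s\}$ has probability at least $c$. Thus $\Var(X_k^*)\geq cs^2$.
\end{proof}

\section{Concentration of empirical distributions}

We now turn to the process
\[
\xi(t)=\frac1{\sqrt n}\sum_{i=1}^n\big(\ind_{\{X_i\geq t\}}-\Pr(X_i\geq t)\big),\quad t\in\er.
\]
Two examples indicate what can be expected.

\medskip
\noindent
{\bf Example 1.} If the coordinates are independent and symmetric, then $\xi(0)$ is a normalized
binomial variable with variance $1/4$. So the normalization of $\xi$ cannot be improved.

\medskip
\noindent
{\bf Example 2.} Let $G$ be standard Gaussian, $\theta=n^{-1/2}(1,\ldots,1)$, and let $Z$ be an
independent symmetric exponential variable of variance one. The vector
$X=G+(Z-\langle G,\theta\rangle)\theta$ is isotropic and log-concave. With probability at least $1/2$,
$|\langle G,\theta\rangle|\leq C$ and the empirical distribution function of $G$ is within
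$Cn^{-1/2}$ of the normal one. If in addition $Z\geq Cs$, where $1\leq s\leq c\sqrt n$, then
$\xi(0)\geq s$. Thus $\Pr(\xi(0)\geq s)\geq e^{-Cs}$ in this range.

\medskip

The following bound is therefore optimal up to the value of the constant.

\begin{thm}
\label{dkw}
For every isotropic log-concave vector $X$ and every $s>0$,
\[
\Pr\Big(\sup_{t\in\er}|\xi(t)|\geq s\Big)\leq2e^{-s/C}.
\]
\end{thm}

To pass from dominated vectors to tails, note that for a bounded Borel function $F$,
\begin{equation}
\label{principle}
|\Ex F(Y)|\leq B\mbox{ for all $p$-dominated }Y\quad\Longrightarrow\quad\Pr(|F(X)|>B)\leq2e^{-p}.
\end{equation}
Indeed, otherwise conditioning on $\{F(X)>B\}$ or on $\{F(X)<-B\}$ gives a contradiction. For a single
$t$, Theorem \ref{dkw} is a special case of the following Hoeffding-type inequality.

\begin{prop}
\label{hoeff}
Let $X$ be isotropic and log-concave, and let $\phi_i\colon\er\to\er$ have total variation at most
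$b_i$. Then for $p\geq1$,
\[
\Pr\bigg(\Big|\sum_{i=1}^n\big(\phi_i(X_i)-\Ex\phi_i(X_i)\big)\Big|>
Cp\Big(\sum_{i=1}^nb_i^2\Big)^{1/2}\bigg)\leq2e^{-p}.
\]
\end{prop}

\begin{proof}
We may assume that $X$ is regular. Let $Y$ be $p$-dominated. Since $f_i\leq1$, Theorem \ref{marg}
with $R=1$ gives
\[
\sup_t|\Pr(Y_i\geq t)-\Pr(X_i\geq t)|\leq\inf_{s>0}(2s+2a_i^2/s)=4a_i.
\]
Integrating by parts, we get $|\Ex\phi_i(Y_i)-\Ex\phi_i(X_i)|\leq4a_ib_i$. It remains to use the
Cauchy--Schwarz inequality and \eqref{principle}.
\end{proof}

A union bound would now give Theorem \ref{dkw} with a loss of $\log n$. To avoid it we need an
estimate for increments. For regular $X$ let $\rho$ be the measure on $\er$ with density
$\frac1n\sum_i|f_i'|$. Each $f_i$ is unimodal and bounded by $1$, so $\rho(\er)\leq2$.

\begin{prop}
\label{incr}
Let $X$ be regular, $K\geq2$, $w=K/\sqrt n$, $t<t'$ and $J=[t-w,t'+w]$. Assume that either

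(i) $J\cap(-K,K)=\emptyset$, or

(ii) $|J|\leq K^{-8}$ and $\rho(J)\leq K^{-2}$.

\noindent
Then $\Pr(|\xi(t)-\xi(t')|>Cp^2K^{-1/2})\leq2e^{-p}$ for all $p\geq1$.
\end{prop}

This is also proved in Section 4.

\begin{proof}[Proof of Theorem \ref{dkw}]
We may assume that $X$ is regular. Let $\Gamma=\{l/\sqrt n\colon l\in\mathbb Z,\ |l|\leq n\}$.
Monotonicity in $t$, together with $f_i\leq1$ and $\Pr(|X_i|\geq\sqrt n)\leq1/n$, shows that
$\sup_{\er}|\xi|\leq1+\max_\Gamma|\xi|$.

For $j\geq1$ put $K=2^j$ and $w=K/\sqrt n$. Choose a set $D\subset[-K,K]$ of at most $CK^9$ points,
containing $\pm K$, which cuts $[-K,K]$ into intervals of length at most $K^{-8}$ and $\rho$-measure
at most $K^{-2}$. We partition $\Gamma$ as follows. Each point within distance $w$ of $D$ forms a class
by itself; there are at most $(2K+1)\#D$ such points. The remaining points are grouped according to the
component of $\er\setminus D$ that contains them. There are at most $C2^{10j}$ classes, and
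Proposition \ref{incr} applies to any two points of the same class.

Fix a representative of each class, and let $\pi_j(t)$ represent the class of $t$. If
$2^j\geq\sqrt n$, then all classes are singletons and $\pi_j(t)=t$. Comparing both $\pi_j(t)$ and
$\pi_{j+1}(t)$ with $t$, we obtain
\[
\Pr\big(|\xi(\pi_{j+1}(t))-\xi(\pi_j(t))|>Cj^22^{-j/2}\big)\leq4e^{-20j}.
\]
Proposition \ref{hoeff} gives $\Pr(|\xi(\pi_j(t))|>Cj)\leq2e^{-20j}$. There are at most $C2^{20j}$
different pairs $(\pi_j(t),\pi_{j+1}(t))$. Hence for every integer $j_0\geq1$, outside an event of
probability $C\sum_{j\geq j_0}2^{20j}e^{-20j}\leq Ce^{-j_0}$,
\[
\max_\Gamma|\xi|\leq Cj_0+C\sum_{j\geq j_0}j^22^{-j/2}\leq Cj_0.
\]
The theorem follows after adjusting the constant.
\end{proof}

\section{Proofs of Theorem \ref{marg} and Proposition \ref{incr}}

In this section $X$ is regular, with law $d\mu=e^{-V}dx$. We will write a dominated vector as
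$X+u(X)$ and bound $u$ together with its derivative. A trace inequality will then show that $u_i$
cannot be concentrated near a hyperplane $\{x_i=t\}$, so that few coordinates are moved across the
level $t$. Up to the end of the proof of Theorem \ref{marg} we display the dependence on the constant
$\psi$ from \eqref{kls}.

It is enough to consider dominated laws with smooth positive densities. Indeed, if
$h=d\nu/d\mu\leq e^p$, then the convolutions of $h$ with Gaussian kernels are smooth, positive, bounded
by $e^p$, and tend to $h$ in $L^1(\mu)$. After normalization they define $2p$-dominated laws which
converge to $\nu$ in total variation.

Suppose that $\nu$ has a smooth positive density. By Brenier's theorem \cite{Br} there is a gradient
$T$ of a convex function which pushes $\mu$ to $\nu$. By Caffarelli's regularity theory, in the form
given in \cite{CF}, $T$ is a smooth diffeomorphism of $\er^n$. We put
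\[
u(x)=T(x)-x,\qquad H=\|Du\|_{HS}=\Big(\sum_{i=1}^n|\nabla u_i|^2\Big)^{1/2}.
\]
The next lemma starts from an argument of Cordero-Erausquin \cite{CE}, who combined the remainder term
in the change of variables formula with Cheeger's inequality. We need a weighted form of it.

\begin{lem}
\label{brenier}
Let $p\geq1$ and let $\nu$ be $p$-dominated, with a smooth positive density. For every locally
Lipschitz function $\chi\geq0$ in $L^2(\mu)$,
\begin{equation}
\label{weight}
\int\chi H\,d\mu\leq3p\int\chi\,d\mu+2\int\langle\nabla\chi,u\rangle_-\,d\mu.
\end{equation}
Moreover,
\begin{equation}
\label{energy}
\int\big(|u|^2+\psi|u|H\big)\,d\mu\leq C\psi^2p^2.
\end{equation}
\end{lem}

\begin{proof}
The matrix $Du$ is symmetric, with eigenvalues greater than $-1$. Let
$\Theta=\operatorname{tr}Du-\log\det(\mathrm{Id}+Du)$. Since
$\lambda-\log(1+\lambda)\geq\lambda^2/(2+2|\lambda|)$ for $\lambda>-1$, we have
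$\Theta\geq H^2/(2+2H)$, and so $H\leq1+2\Theta$.

Let $h=d\nu/d\mu$. The change of variables formula and the convexity of $V$ give
\[
p\geq\log h\circ T=V\circ T-V-\log\det DT\geq\langle\nabla V,u\rangle-\log\det(\mathrm{Id}+Du).
\]
In other words $\Theta\leq p+e^V\operatorname{div}(e^{-V}u)$. Let
$\eta_r(x)=\min\{1,(2-|x|/r)_+\}$. Integration by parts yields
\[
\int\eta_r\chi\Theta\,d\mu\leq p\int\chi\,d\mu+\int\langle\nabla\chi,u\rangle_-\,d\mu
+\frac1r\int\chi|u|\,d\mu.
\]
Both $\mu$ and $\nu$ have finite second moments, so $u\in L^2(\mu)$. Letting $r\to\infty$ we get
\eqref{weight}.

The choice $\chi=1$ gives $\int H\,d\mu\leq3p$. Let $\bar u=\int u\,d\mu=\int x\,d\nu$. For a unit
vector $\theta$, the exponential decay of one-dimensional marginals gives
\[
\int|\langle x,\theta\rangle|\,d\nu\leq\big(e^p\,\Ex|\langle X,\theta\rangle|^p\big)^{1/p}\leq Cp,
\]
so $|\bar u|\leq Cp$. Apply \eqref{kls} to the function $\langle G,u\rangle$ and average over a standard
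Gaussian vector $G$. This gives $\int|u-\bar u|\,d\mu\leq2\psi\int H\,d\mu$, and hence
$\int|u|\,d\mu\leq C\psi p$.

Next take $\chi=|u|$. Since $Du\geq-\mathrm{Id}$, at points where $u\neq0$ we have
\[
\langle\nabla|u|,u\rangle=\frac{\langle(Du)u,u\rangle}{|u|}\geq-|u|.
\]
So \eqref{weight} gives $\int|u|H\,d\mu\leq5p\int|u|\,d\mu\leq C\psi p^2$. Finally, \eqref{kls} remains
true with a median in place of the mean, and a median of $|u|$ is at most $2\int|u|\,d\mu$. Applying
it to $|u|^2$ we obtain
\[
\int|u|^2d\mu\leq4\Big(\int|u|\,d\mu\Big)^2+2\psi\int|u|H\,d\mu\leq C\psi^2p^2.\qedhere
\]
\end{proof}

Let $W_2$ denote the quadratic Wasserstein distance. It is lower semicontinuous under weak
convergence, so \eqref{energy} and the approximation described above give
\begin{equation}
\label{W2}
W_2(\mu,\nu)\leq C\psi p\quad\mbox{for every $p$-dominated }\nu,\ p\geq1.
\end{equation}

We next join a subset of a hyperplane to the central part of $\mu$ by random segments. The
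construction is the one in McCann's proof of the Pr\'ekopa--Leindler inequality \cite{Mc}. What matters
here is that the length of the segments does not depend on the dimension. Integrals over hyperplanes
are taken with respect to $(n-1)$-dimensional Lebesgue measure.

\begin{lem}
\label{segments}
Let $S$ be a Borel subset of $\{x_i=b\}$ with $\eps:=\int_Se^{-V}>0$. Put $b'=-1/4$ if $b\geq0$ and
$b'=1/4$ otherwise, and let $\ell=|b-b'|=|b|+1/4$. There are random points $Z_0\in S$ and
$Z_1\in\{x_i=b'\}$ such that, with $Z_\tau=(1-\tau)Z_0+\tau Z_1$,
\begin{equation}
\label{occup}
\eps\ell\int_0^1100^{-\tau}\,\Ex g(Z_\tau)\,d\tau\leq\int g\,d\mu\quad\mbox{for all Borel }g\geq0,
\end{equation}
and
\begin{equation}
\label{length}
d:=\big(\Ex|Z_1-Z_0|^2\big)^{1/2}\leq C\psi\log(e/\eps).
\end{equation}
\end{lem}

\begin{proof}
Note that $\eps\leq f_i(b)\leq1$. On the two hyperplanes consider the probability densities
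$q_0=\ind_Se^{-V}/\eps$ and $q_1=e^{-V}/f_i(b')$. They have finite second moments, since $e^{-V}$
decays exponentially. Let $(Z_0,Z_1)$ be their optimal coupling for the quadratic cost. It is also the
optimal coupling when both hyperplanes are identified with $\er^{n-1}$.

McCann's change of variables formula \cite{Mc} and the concavity of $\log\det$ show that $Z_\tau$ has a
density $q_\tau$ on the hyperplane $\{x_i=(1-\tau)b+\tau b'\}$, and that
\[
q_\tau(Z_\tau)\leq q_0(Z_0)^{1-\tau}q_1(Z_1)^\tau\quad\mbox{a.s.}
\]
(For $n=1$ the hyperplanes are points and this is trivial.) By the convexity of $V$ and
\eqref{lowdens}, almost everywhere on that hyperplane
\[
q_\tau\leq\frac{e^{-V}}{\eps^{1-\tau}f_i(b')^\tau}\leq\frac{100^\tau}{\eps}e^{-V}.
\]
Fubini's theorem now gives \eqref{occup}.

Let $\tau$ be uniform on $[0,1/3]$ and independent of $(Z_0,Z_1)$. Denote the laws of
$Z_0,Z_\tau,Z_{1-\tau},Z_1$ by $\nu_0,\nu',\nu'',\nu_1$. By \eqref{occup}, both $\nu'$ and $\nu''$ are
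bounded by $(1200/\eps)\mu$, so \eqref{W2} applies to them. Also $W_2(\nu_0,\nu')\leq d/3$ and
$W_2(\nu'',\nu_1)\leq d/3$. Since the coupling is optimal,
\[
d=W_2(\nu_0,\nu_1)\leq\frac{2d}3+W_2(\nu',\mu)+W_2(\mu,\nu'')\leq\frac{2d}3+C\psi\log(1200/\eps),
\]
which proves \eqref{length}.
\end{proof}

\begin{lem}
\label{cross}
Let $v\colon\er^n\to\er$ be smooth and $a^2=\int(v^2+\psi|v||\nabla v|)\,d\mu$. For all $i\leq n$,
$t\in\er$, $s>0$ and $R\geq1$,
\[
\Pr\big(s\leq|X_i-t|\leq|v(X)|\big)\leq
\min\Big\{\frac{a^2}{s^2},\ C\Big(1+\frac R{1+|t|}\Big)\frac{a^2}s+2se^{-R}\Big\}.
\]
\end{lem}

\begin{proof}
We begin with a trace inequality: for smooth $g\geq0$, $b\in\er$ and $R\geq1$,
\begin{equation}
\label{trace}
\int_{\{x_i=b,\ g\geq1\}}e^{-V}\leq\frac{CR}{1+|b|}\int(g+\psi|\nabla g|)\,d\mu+e^{-R}.
\end{equation}
Call the left-hand side $\eps$. We may assume that $\eps>e^{-R}$. Apply Lemma \ref{segments} to
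$S=\{x_i=b,\ g\geq1\}$; then $d\leq C\psi R$. With probability at least $3/4$ we have
$|Z_1-Z_0|\leq2d$, and on this event
\[
1\leq g(Z_0)\leq\int_0^1\big(g+2d|\nabla g|\big)(Z_\tau)\,d\tau.
\]
Taking expectations and using \eqref{occup}, we get
$\frac34\eps\ell\leq100\int(g+2d|\nabla g|)\,d\mu$. This gives \eqref{trace}.

The first bound in the lemma is Chebyshev's inequality, and for $s\geq1$ it implies the second one.
Let $s<1$. The part of the event on which $|X_i-t|>1$ has probability at most $a^2$. For each $b$ with
$r=|b-t|\in[s,1]$, use \eqref{trace} with $g=v^2/r^2$ and with $R+2\log(r/s)$ in place of $R$. Since
$1+|b|\geq(1+|t|)/2$, integration in $b$ bounds the probability of the remaining part by
\[
2\int_s^1\Big(\frac{C(R+2\log(r/s))}{1+|t|}\cdot\frac{a^2}{r^2}+e^{-R}\frac{s^2}{r^2}\Big)dr
\leq\frac{CR}{1+|t|}\cdot\frac{a^2}{s}+2se^{-R}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{marg}]
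Suppose first that $Y$ has a smooth positive density, so that we may take $Y=X+u(X)$. Put
\[
a_i^2=C_3\int\big(u_i^2+\psi|u_i||\nabla u_i|\big)\,d\mu,
\]
where $C_3\geq1$ is the constant of Lemma \ref{cross}. Since $\sum_i|u_i||\nabla u_i|\leq|u|H$,
estimate \eqref{energy} gives $\sum_ia_i^2\leq C\psi^2p^2$. Each of the events
$\{Y_i\geq t,\ X_i<t-s\}$ and $\{Y_i<t,\ X_i\geq t+s\}$ is contained in
$\{s\leq|X_i-t|\leq|u_i(X)|\}$. By Lemma \ref{cross} its probability is at most $\delta_i$.

In general we approximate the law of $Y$ as at the beginning of this section, and pass to a
subsequence along which the vectors $(a_i)_{i\leq n}$ converge.
\end{proof}

The KLS theorem was used only through the value of $\psi$. The proof shows that Theorem \ref{main}
holds with the constant $C\psi$, for any $\psi\geq1$ such that \eqref{kls} is valid in dimension $n$.
From now on we absorb $\psi$ into $C$.

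\begin{proof}[Proof of Proposition \ref{incr}]
Let $I=[t,t')$. By \eqref{principle} and approximation, it suffices to prove that
\begin{equation}
\label{incrgoal}
\sum_{i=1}^n|\Pr(Y_i\in I)-\Pr(X_i\in I)|\leq Cp^2\sqrt n\,\frac{\log K}{K}
\end{equation}
for every $p$-dominated $Y=X+u(X)$ with a smooth positive density.

We use Theorem \ref{marg} and its proof with $s=w$ and $R=2\log K$. For this choice, at any level
$y\in\er$,
\begin{equation}
\label{far}
\begin{split}
\sum_{i=1}^n\Pr\big(w\leq|X_i-y|\leq|u_i(X)|\big)&\leq\sum_{i=1}^n\delta_i
\leq\frac{Cp^2\log K}{w}+\frac{2nw}{K^2}\\
&\leq Cp^2\sqrt n\,\frac{\log K}K.
\end{split}
\end{equation}
In case (i) we have $f_i\leq CK^{-2}$ on $J$ by \eqref{dens}. Hence
$|\Pr(Y_i\geq y)-\Pr(X_i\geq y)|\leq CwK^{-2}+\delta_i$ for $y\in\{t,t'\}$, and \eqref{incrgoal}
follows from \eqref{far}.

Consider case (ii). Let $v_i=\max\{-w,\min\{u_i,w\}\}$ and
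\[
\Phi_i(x)=\ind_I(x_i+v_i(x))-\ind_I(x_i).
\]
If $\ind_I(x_i+u_i(x))\neq\ind_I(x_i+v_i(x))$, then $w\leq|x_i-y|\leq|u_i(x)|$ for $y=t$ or $y=t'$. In
view of \eqref{far}, it remains to show that
\begin{equation}
\label{Phi}
\sum_{i=1}^n\Big|\int\Phi_i\,d\mu\Big|\leq\frac{Cp\sqrt n}K.
\end{equation}
To this end we represent most of $\mu$ on the slab $\{x_i\in J\}$ as a mixture of uniform measures on
segments. On each segment the contributions of $t$ and $t'$ will nearly cancel.

Fix $i$ and let $b$ be an endpoint of $J$ of largest modulus. Apply Lemma \ref{segments} to the whole
hyperplane $\{x_i=b\}$, so that $\eps=f_i(b)$. As $\tau$ runs over
$[0,|J|/\ell]\subset[0,4|J|]\subset[0,1]$, the $i$-th coordinate of $Z_\tau$ runs over $J$. For
$y\in J$ let $\gamma(y)$ be the point of the segment whose $i$-th coordinate is $y$. On the event
$A=\{|Z_1-Z_0|\leq K\}$ we have $|\gamma'|\leq4K$. Define a measure $\mu_i$ by
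\[
\int g\,d\mu_i=100^{-4|J|}\,\eps\ \Ex\Big(\ind_A\int_Jg(\gamma(y))\,dy\Big).
\]
It is carried by $\{x_i\in J\}$, and $\mu_i\leq\mu$ by \eqref{occup}. By \eqref{length} and
Chebyshev's inequality, its $i$-th marginal has on $J$ the constant density
\[
100^{-4|J|}\eps\,\Pr(A)\geq\eps-C|J|-CK^{-2}\eps\log^2(e/\eps)\geq f_i(b)-CK^{-2}.
\]
So the $i$-th marginal of $\mu-\mu_i$ has density at most $\int_J|f_i'|+CK^{-2}$ on $J$. We have
$|\Phi_i|\leq1$, and $\Phi_i(x)=0$ unless $x_i$ is within distance $w$ of $t$ or $t'$. Therefore
\begin{equation}
\label{rest}
\sum_{i=1}^n\Big|\int\Phi_i\,d(\mu-\mu_i)\Big|\leq4wn\big(\rho(J)+CK^{-2}\big)\leq\frac{C\sqrt n}K.
\end{equation}

On a fixed segment let $v_-$ and $v_+$ be the minimum and the maximum of $v_i\circ\gamma$ over $J$. As
$|v_\pm|\leq w$,
\[
[t-v_-,t'-v_+)\subset\{y\in J\colon y+v_i(\gamma(y))\in I\}\subset[t-v_+,t'-v_-).
\]
Hence, on the event $A$,
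\[
\Big|\int_J\Phi_i(\gamma(y))\,dy\Big|\leq v_+-v_-\leq4K\int_J|\nabla u_i|(\gamma(y))\,dy.
\]
Put $\phi(y)=(1-K^4\operatorname{dist}(y,J))_+$ and $\chi(x)=(\sum_i\phi(x_i)^2)^{1/2}$. Using
$\mu_i\leq\mu$ and the Cauchy--Schwarz inequality, we get
\[
\sum_{i=1}^n\Big|\int\Phi_i\,d\mu_i\Big|\leq4K\int\sum_{i=1}^n\ind_J(x_i)|\nabla u_i|\,d\mu
\leq4K\int\chi H\,d\mu.
\]
The function $\chi$ is $K^4$-Lipschitz, and $\int\chi^2d\mu\leq n(|J|+2K^{-4})\leq3nK^{-4}$. Thus
\eqref{weight} and \eqref{energy} give
\[
\int\chi H\,d\mu\leq Cp\big(\sqrt n\,K^{-2}+K^4\big)\leq Cp\sqrt n\,K^{-2}.
\]
In the last step we used $K^9\leq\sqrt n$, which follows from $w\leq|J|\leq K^{-8}$. Together with
\eqref{rest} this proves \eqref{Phi}.
\end{proof}

\end{document}
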